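# A short proof of asymptotic normality for the Pitman–Yor type estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franssen and van der Vaart proved that the empirical Bayes estimator of the type of a Pitman–Yor process is asymptotically normal when the data are sampled from a fixed distribution with regularly varying atoms. We give a short, self-contained proof that also removes their two additional regularity assumptions. The $\lceil\log n\rceil$ largest atoms contribute only $O(\log^2 n)$ to the score, and the counts of all other atoms are close in total variation to independent Poisson variables. Their Bernstein–von Mises theorem follows by dominated convergence.

## 1. Statement

Let $X_1,X_2,\dots$ be i.i.d. from a discrete distribution with masses $p_1\ge p_2\ge\dots>0$. Put
$$\alpha(u)=\#\{j:p_j\ge 1/u\},\qquad a_n=\alpha(n).$$
Our only assumption on the distribution is that, for some $\gamma\in(0,1)$,
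$$\alpha(tu)/\alpha(u)\to t^\gamma\quad\text{as }u\to\infty,\text{ for every }t>0. \tag{RV}$$

Let $N_j$ be the number of occurrences of atom $j$ among $X_1,\dots,X_n$, and let $K=\#\{j:N_j\ge1\}$. Up to a factor free of $\sigma$, the Pitman–Yor likelihood with type $\sigma$ and precision $M$ is
$$L_n(\sigma)=\prod_{i=1}^{K-1}(M+i\sigma)\ \prod_j\prod_{l=1}^{N_j-1}(l-\sigma).$$
The admissible types form the interval $I=(\max(0,-M),1)$. We fix any $M$ for which $\gamma\in I$. This includes every $M\ge0$.

For $n\ge2$, $L_n$ is a product of $n-1$ linear factors that are positive on $I$. Hence $\Lambda_n=\log L_n$ is strictly concave on $I$, and $L_n$ has a unique maximizer $\hat\sigma_n$ on the closure of $I$. This is the empirical Bayes estimator.

Write $\xi_s$ for a Poisson variable with mean $s$, and set
$$f_\sigma(m)=\sum_{l=0}^{m-1}\frac1{\sigma-l},\qquad w_l=\frac{\Gamma(l+1-\gamma)}{l!},\qquad \nu(ds)=\gamma s^{-\gamma-1}\,ds\ \text{ on }(0,\infty).$$
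For $\sigma\in(0,1)$ define
$$\Psi_n(\sigma)=\int_0^n\alpha\Big(\frac ns\Big)e^{-s}\sum_{l\ge0}\frac{s^l}{l!\,(\sigma-l)}\,ds,\qquad \Psi(\sigma)=\sum_{l\ge0}\frac{w_l}{\sigma-l}.$$
Finally, put
$$\tau_1^2=\int\operatorname{Var}f_\gamma(\xi_s)\,\nu(ds),\qquad \tau_2^2=-\Psi'(\gamma)=\sum_{l\ge0}\frac{w_l}{(\gamma-l)^2}.$$
Both constants are positive. In [FV], $\gamma,\Psi_n,\Psi$ are called $\sigma_0,E_{0,n},E_0$, and $\tau_1^2$ is written as a series. Section 6 checks that the series equals our integral.

**Theorem 1.** *Assume* (RV). *Then $\Psi_n$ has a unique zero $\sigma_{0,n}\in(0,1)$, these zeros converge to $\gamma$, and*
$$\sqrt{a_n}\,(\hat\sigma_n-\sigma_{0,n})\Rightarrow N(0,\tau_1^2/\tau_2^4).$$

**Theorem 2.** *Assume* (RV), *and give $\sigma$ a prior on $I$ with a bounded density $\pi$ that is positive and continuous at $\gamma$. Then the total variation distance between the posterior and $N\big(\hat\sigma_n,1/(a_n\tau_2^2)\big)$ tends to zero in probability. The posterior mean $\tilde\sigma_n$ satisfies $\sqrt{a_n}(\tilde\sigma_n-\hat\sigma_n)\to0$ in probability.*

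## 2. Previous work and what is new

Favaro and Naulet [FN] obtained the rate $n^{-\gamma/2}\sqrt{\log n}$ for $M=0$ and approximately pure power laws. Franssen and van der Vaart [FV, Theorems 1 and 2] proved the two theorems above assuming
$$|\alpha(u)-u^\gamma\ell(u)|\le Cu^\beta\ \text{ for some }\beta<\gamma,\qquad |\ell'(u)|\le C_\delta u^{\delta-1}\ \text{ for all }\delta>0, \tag{1}$$
with $\ell$ slowly varying and continuously differentiable. These conditions give $\alpha(u)\sim u^\gamma\ell(u)$, and hence (RV).

Their proof of Theorem 1 rests on ten lemmas. It treats a Poisson sample size through eight separate moment limits (their Lemma 7). It then compares sample sizes $n$ and $n+O(\sqrt n)$ through several pages of binomial and beta-integral estimates (their Lemma 9), which is where (1) is used. I know of no other proof of the theorem.

The closest related results are these.

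- Garza and Wang [GW] prove a functional limit theorem for sums $\sum_jh(N_j)$, with the variance in the integral form used here. They take $h$ fixed and subject to an increment condition, and they assume $p_j\sim cj^{-1/\gamma}$, which excludes general slowly varying factors. Their de-Poissonization uses refined local limit theorems.
- Koriyama, Matsuda and Komaki [KMK] prove mixed normality in a different setting, where the data come from the Pitman–Yor model itself.
- Ascolani, Beraha and Favaro [ABF] prove consistency for more general data, but give no limit distribution.

**What is new.** The proof below never compares different sample sizes. It discards $\lceil\log n\rceil$ atoms, using only the bound $|f_\sigma(m)|\le C\log(1+m)$, and treats the other counts as independent. One lemma supplies all moment limits. Condition (1) is no longer needed. We also show that $\tau_1<\tau_2$ for every $\gamma$. That the two constants differ was suggested in [FV] and left undecided in [KMK].

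**Borrowed ideas.** Comparing the counts of the small atoms with Poisson variables in total variation is a device of Barbour and Gnedin [BG, Lemma 2.1], based on an inequality of Le Cam and Michel. They apply it to small counts, to which the largest atoms contribute nothing with high probability. The point here is that it also handles the unbounded score. We prove the version we need by the classical conditioning argument. The decomposition of the score and the final use of monotonicity are as in [FV].

**Tools.** Besides Stirling's formula, we use two textbook results.

*Potter's bound* [BGT, Theorem 1.5.6]. Under (RV), for each $\varepsilon>0$ there is $C$ such that
$$\frac{\alpha(v)}{\alpha(u)}\le C\max\big\{(v/u)^{\gamma+\varepsilon},(v/u)^{\gamma-\varepsilon}\big\}\qquad(u\ge1/p_1,\ v>0). \tag{2}$$
The usual statement is for large $u,v$. It extends to this range because $\alpha$ is locally bounded, vanishes below $1/p_1$, and is at least $1$ from there on. In particular, $a_n\ge cn^{\gamma/2}$ for large $n$.

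*Lyapunov's theorem.* Consider an array of centered variables that are independent within rows. If the row sums of the variances tend to $v\ge0$ and those of the third absolute moments tend to $0$, then the row sums converge in law to $N(0,v)$. Infinite rows are allowed, since one can cut from row $n$ a tail of variance at most $1/n$.

Throughout, $n$ is large, and $c,C$ denote positive constants that do not depend on $n$.

## 3. A central limit theorem for occupancy sums

**Lemma 3.** *Let $\phi_n$ be continuous functions on $(0,\infty)$ that converge to $\phi$ uniformly on compact sets and satisfy $|\phi_n(s)|\le C\min(s,s^{\gamma/2})$. Then*
$$\frac1{a_n}\sum_j\phi_n(np_j)\to\int\phi\,d\nu .$$

*Proof.* The bound makes $\phi$ integrable with respect to $\nu$. The left side is $\int\phi_n\,d\nu_n$, where $\nu_n=a_n^{-1}\sum_j\delta_{np_j}$. For every $s>0$,
$$\nu_n[s,\infty)=\frac{\alpha(n/s)}{\alpha(n)}\to s^{-\gamma}=\nu[s,\infty).$$
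So $\nu_n\to\nu$ weakly on each interval $B_k=[2^k,2^{k+1})$, $k\in\mathbb Z$, and therefore $\int_{B_k}\phi_n\,d\nu_n\to\int_{B_k}\phi\,d\nu$. By (2), $\nu_n(B_k)\le C2^{-k\gamma+\varepsilon|k|}$, which gives
$$\int_{B_k}|\phi_n|\,d\nu_n\le C\,2^{\varepsilon|k|}\min\big(2^{k(1-\gamma)},2^{-k\gamma/2}\big).$$
For $\varepsilon<\min(1-\gamma,\gamma/2)$ this is summable over $k\in\mathbb Z$. Dominated convergence finishes the proof. ∎

**Proposition 4.** *Let $h_n\to h$ pointwise on $\{0,1,2,\dots\}$, with $|h_n(m)|\le C\log(1+m)$. Put $\mu_n=\sum_j\mathbb E h_n(\xi_{np_j})$. Then*
$$\frac{\mu_n}{a_n}\to\int\mathbb Eh(\xi_s)\,\nu(ds),\qquad \frac{\sum_jh_n(N_j)-\mu_n}{\sqrt{a_n}}\Rightarrow N\Big(0,\int\operatorname{Var}h(\xi_s)\,\nu(ds)\Big).$$

*Proof.* **Step 1: independent counts.** For $k=1,2,3$ we have $|h_n(m)|^k\le Cm^{\gamma/2}$. Since $m^{\gamma/2}\le m$ for integers $m\ge0$, and by Jensen's inequality,
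$$\mathbb E|h_n(\xi_s)|^k\le C\min(s,s^{\gamma/2}).$$
The mean, variance and third absolute moment of $h_n(\xi_s)$ are continuous in $s$. They converge to those of $h(\xi_s)$ uniformly for $s\le R$, by dominated convergence and the bound $\mathbb P(\xi_s=m)\le R^m/m!$. So Lemma 3 applies to all three.

For the mean, this is the first assertion. Now let $Y_j$ be independent Poisson variables with means $np_j$. For the other two, it gives
$$\frac1{a_n}\sum_j\operatorname{Var}h_n(Y_j)\to\int\operatorname{Var}h(\xi_s)\,\nu(ds),\qquad \sum_j\mathbb E|h_n(Y_j)|^3=O(a_n)=o(a_n^{3/2}).$$
Centering increases a third absolute moment by a factor of at most $8$. Lyapunov's theorem thus proves the second assertion with $Y_j$ in place of $N_j$.

**Step 2: the largest atoms are negligible.** Let $r=\lceil\log n\rceil$. Both $N_j$ and $Y_j$ have mean at most $n$, so by Jensen's inequality
$$\mathbb E\sum_{j\le r}\big(|h_n(N_j)|+|h_n(Y_j)|\big)\le 2Cr\log(1+n)=o(\sqrt{a_n}).$$
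It therefore suffices to show that the total variation distance between the laws of $(N_j)_{j>r}$ and $(Y_j)_{j>r}$ tends to zero.

**Step 3: the other counts are nearly independent.** Let $q=p_1+\dots+p_r$, so that $q\to1$. The law of $(N_j)$ is that of $(Y_j)$ conditioned on $\sum_jY_j=n$. The sum $\sum_{j\le r}Y_j$ is Poisson with mean $nq$ and is independent of $(Y_j)_{j>r}$. Hence, for every set $A$ of finitely supported sequences,
$$\mathbb P\big((N_j)_{j>r}\in A\big)\le\rho_n\,\mathbb P\big((Y_j)_{j>r}\in A\big),\qquad \rho_n=\frac{\max_k\mathbb P(\xi_{nq}=k)}{\mathbb P(\xi_n=n)}.$$
Applying this to $A$ and to its complement bounds the total variation distance by $\rho_n-1$. By Stirling's formula, $\max_k\mathbb P(\xi_s=k)=\mathbb P(\xi_s=\lfloor s\rfloor)\sim(2\pi s)^{-1/2}$ as $s\to\infty$. Thus $\rho_n\sim q^{-1/2}\to1$. ∎

## 4. Proof of Theorem 1

Write $\dot f_\sigma=\partial f_\sigma/\partial\sigma$. For $\sigma$ in a compact subset of $(0,1)$ we have $|\sigma-l|\ge c(l+1)$ for all integers $l\ge0$, so
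$$|f_\sigma(m)|+|\dot f_\sigma(m)|\le C\log(1+m).$$
Proposition 4 therefore applies to $f_{\sigma_n}$ and $\dot f_{\sigma_n}$ for any deterministic sequence $\sigma_n$ with a limit in $(0,1)$.

**The score.** Differentiating $\Lambda_n$ and using $\frac{i}{M+i\sigma}=\frac1\sigma-\frac{M}{\sigma(M+i\sigma)}$, we get
$$\Lambda_n'(\sigma)=\sum_jf_\sigma(N_j)-R_n(\sigma),\qquad R_n(\sigma)=\frac1\sigma+\sum_{i=1}^{K-1}\frac{M}{\sigma(M+i\sigma)}. \tag{3}$$
On compact subsets of $I$ we have $M+i\sigma\ge ci$. Since $K\le n$, it follows that $|R_n|+|R_n'|\le C\log n$ there.

**The centering.** Since $\mathbb P(\xi_s>l)=\int_0^se^{-t}t^l/l!\,dt$, Tonelli's theorem gives
$$w_{n,l}:=\sum_j\mathbb P(\xi_{np_j}>l)=\int_0^n\alpha\Big(\frac nt\Big)\frac{e^{-t}t^l}{l!}\,dt,\qquad \int\mathbb P(\xi_s>l)\,\nu(ds)=w_l. \tag{4}$$
Also $\mathbb Ef_\sigma(\xi_s)=\sum_{l\ge0}\mathbb P(\xi_s>l)/(\sigma-l)$. Therefore
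$$\Psi_n(\sigma)=\sum_{l\ge0}\frac{w_{n,l}}{\sigma-l}=\sum_j\mathbb Ef_\sigma(\xi_{np_j}),\qquad \Psi(\sigma)=\int\mathbb Ef_\sigma(\xi_s)\,\nu(ds).$$
The same identities hold for $\Psi_n'$ and $\Psi'$ with $\dot f_\sigma$ in place of $f_\sigma$. The series converge absolutely and locally uniformly in $\sigma$, because $\sum_lw_{n,l}=n$ and $w_l\sim l^{-\gamma}$. The first assertion of Proposition 4 now gives
$$\Psi_n(\sigma)/a_n\to\Psi(\sigma),\qquad \Psi_n'(\sigma_n)/a_n\to-\tau_2^2\quad\text{whenever }\sigma_n\to\gamma. \tag{5}$$

Both $\Psi_n$ and $\Psi$ decrease strictly from $+\infty$ to $-\infty$ on $(0,1)$, so each has exactly one zero. The identity $w_l/(l-\gamma)=(w_{l-1}-w_l)/\gamma$ telescopes to
$$\sum_{l>k}\frac{w_l}{l-\gamma}=\frac{w_k}\gamma\qquad(k\ge0). \tag{6}$$
For $k=0$ this says $\Psi(\gamma)=0$. By (5), for each small $\varepsilon>0$ we eventually have $\Psi_n(\gamma-\varepsilon)>0>\Psi_n(\gamma+\varepsilon)$. Hence $\sigma_{0,n}\to\gamma$.

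**The limit law.** Fix $x\in\mathbb R$ and let $\sigma_n=\sigma_{0,n}+x/\sqrt{a_n}$, which tends to $\gamma$. By the mean value theorem and (5), $\Psi_n(\sigma_n)/\sqrt{a_n}\to-x\tau_2^2$. Proposition 4 with $h_n=f_{\sigma_n}$, together with (3), then yields
$$\Lambda_n'(\sigma_n)/\sqrt{a_n}\Rightarrow\tau_1Z-x\tau_2^2,$$
where $Z$ is standard normal. Since $\Lambda_n'$ is strictly decreasing,
$$\mathbb P\big(\sqrt{a_n}(\hat\sigma_n-\sigma_{0,n})\le x\big)=\mathbb P\big(\Lambda_n'(\sigma_n)\le0\big)\to\mathbb P\big(\tau_1Z/\tau_2^2\le x\big).\qquad∎$$

*Remark.* The precision enters the score only through $R_n$, and $|R_n|\le C(1+M)\log n$ uniformly in $M\ge0$. So the same proof covers any nonnegative, possibly data-dependent, precision $M_n=o_P(\sqrt{a_n}/\log n)$.

## 5. Proof of Theorem 2

Put $D_n=-\Lambda_n''/a_n$. Differentiating (3) and applying Proposition 4 to $\dot f_\gamma$ shows that $D_n(\gamma)\to\tau_2^2$ in probability.

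We have $a_nD_n(\sigma)=\sum_z(\sigma-z)^{-2}$, summed over the roots $z$ of the polynomial $L_n$ with multiplicity. These roots are real and lie outside $I$. If $d$ is the distance from $\gamma$ to $\mathbb R\setminus I$, then each root satisfies
$$\Big|\frac{\sigma-z}{\gamma-z}-1\Big|\le\frac{|\sigma-\gamma|}d.$$
Hence, uniformly in $n$ and in the data,
$$D_n(\sigma)\ge(1+1/d)^{-2}D_n(\gamma)\ \text{ on }I,\qquad D_n(\sigma)/D_n(\gamma)\to1\ \text{ as }\sigma\to\gamma. \tag{7}$$

By the subsequence criterion for convergence in probability, we may assume that $\hat\sigma_n\to\gamma$ and $D_n(\gamma)\to\tau_2^2$ almost surely. Fix an outcome for which both limits hold. Eventually $\hat\sigma_n\in I$, so $\Lambda_n'(\hat\sigma_n)=0$. By Taylor's formula, the posterior density of $t=\sqrt{a_n}(\sigma-\hat\sigma_n)$ is proportional to
$$u_n(t)=\pi(\sigma)\frac{L_n(\sigma)}{L_n(\hat\sigma_n)}=\pi(\sigma)\exp\big(-\tfrac12t^2D_n(\sigma^*)\big),$$
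where $\sigma^*$ lies between $\sigma$ and $\hat\sigma_n$. We set $u_n(t)=0$ when $\sigma\notin I$.

By (7), $u_n(t)\to u(t):=\pi(\gamma)e^{-\tau_2^2t^2/2}$ for every $t$, and eventually $u_n(t)\le Ce^{-ct^2}$ for all $t$. Dominated convergence gives
$$\int(1+|t|)\,|u_n(t)-u(t)|\,dt\to0.$$
After normalization, the posterior law of $t$ converges to $N(0,1/\tau_2^2)$ in total variation, and its mean converges to $0$. These are the two assertions. ∎

## 6. The constant $\tau_1$

Nothing in this section is used in the proofs above.

**Agreement with [FV].** Let $g(m)=\sum_{l=1}^{m-1}(l-\gamma)^{-1}$ and $G(s)=\mathbb Eg(\xi_s)$. Then $f_\gamma(m)=\gamma^{-1}1_{m\ge1}-g(m)$, so
$$\operatorname{Var}f_\gamma(\xi_s)=\frac{e^{-s}-e^{-2s}}{\gamma^2}+\mathbb Eg(\xi_s)^2-G(s)^2-\frac2\gamma e^{-s}G(s).$$
We integrate the four terms against $\nu$.

- For the first, use $\int(1-e^{-bs})\,\nu(ds)=b^\gamma\Gamma(1-\gamma)$.
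- For the second, use (4) and $\mathbb Eg(\xi_s)^2=\sum_{m\ge1}\frac{g(m+1)+g(m)}{m-\gamma}\,\mathbb P(\xi_s>m)$.
- For the last two, note that $\int G^2\,d\nu=\int_0^\infty2G(s)G'(s)s^{-\gamma}\,ds$. Then insert the nonnegative series $G(s)=e^{-s}\sum_{k\ge2}g(k)s^k/k!$ and $G'(s)=e^{-s}\sum_{m\ge1}s^m/(m!\,(m-\gamma))$, and use $\int_0^\infty s^{b-1}e^{-2s}\,ds=2^{-b}\Gamma(b)$.

The result is
$$\begin{aligned}\tau_1^2={}&\frac{(2^\gamma-1)\Gamma(1-\gamma)}{\gamma^2}+\sum_{m\ge1}\frac{\Gamma(m-\gamma)\,(g(m+1)+g(m))}{m!}\\&-\sum_{k\ge2}\sum_{m\ge1}\frac{g(k)\,\Gamma(k+m+1-\gamma)}{k!\,m!\,2^{k+m-\gamma}(m-\gamma)}-\sum_{m\ge2}\frac{g(m)\,\Gamma(m-\gamma)}{m!\,2^{m-\gamma-1}},\end{aligned}$$
which is the definition of $\tau_1^2$ in [FV].

**The inequality $\tau_1<\tau_2$.** Expand the square of $f_\gamma$ and apply (4) and (6):
$$\int\mathbb Ef_\gamma(\xi_s)^2\,\nu(ds)=\sum_{l\ge0}\frac{w_l}{(\gamma-l)^2}+2\sum_{k\ge0}\frac1{\gamma-k}\sum_{l>k}\frac{w_l}{\gamma-l}=\tau_2^2-\frac2\gamma\Psi(\gamma)=\tau_2^2.$$
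The double series converges absolutely by (6) and $w_k\sim k^{-\gamma}$. Since $\mathbb Ef_\gamma(\xi_s)\sim s/\gamma$ as $s\downarrow0$,
$$\tau_2^2-\tau_1^2=\int\big(\mathbb Ef_\gamma(\xi_s)\big)^2\,\nu(ds)>0.$$
So the limiting posterior variance $1/\tau_2^2$ exceeds the limiting sampling variance $\tau_1^2/\tau_2^4$. Equal-tailed credible intervals are therefore asymptotically conservative confidence intervals for $\sigma_{0,n}$.
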